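\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Theorem of Nobile by flows]
{A proof by flows of the real and bi-Lipschitz versions of the Theorem of Nobile}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sampaio proved that a pure dimensional real analytic set is a $C^{k+1,1}$
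submanifold exactly when its Nash mapping has a $C^{k,1}$ inverse, and that the
same holds for locally closed definable sets under a condition on the tangent
cones. We give a short proof of these theorems and of their real analytic and
complex bi-Lipschitz consequences. The inverse of the Nash mapping provides
Lipschitz vector fields whose flows preserve the set, and these flows exhibit
the set as a graph. The proof uses neither o-minimality nor multiplicities. It
shows that any locally closed set whose tangent cones are $d$-planes, depending
in a Lipschitz way on the point, is a $C^{1,1}$ submanifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X\subset\R^n$ be an analytic or locally definable set of pure dimension
$d$, and let $Gr(d,n)$ be the Grassmannian of $d$-planes through the origin of
$\R^n$. Take the pairs $(p,T_pX)$ with $p$ a regular point of $X$. Their closure
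in $X\times Gr(d,n)$ is the {\bf Nash transformation} $\N(X)$, and the first
projection $\eta\colon\N(X)\to X$ is the {\bf Nash mapping}. Semple and Nash
asked whether repeating this construction resolves singularities. The answer is
negative from dimension four on \cite{CDLL}, but over $\C$ the construction never
leaves a singular set unchanged.

\begin{theorem}[Nobile \cite{Nobile}]
A complex analytic set of pure dimension is smooth if and only if its Nash
mapping is an analytic isomorphism.
\end{theorem}

Algebraic proofs were given by Teissier \cite{Teissier} and by Oneto and Zatini
\cite{OZ}; see the survey \cite{NobileNotes}. Sampaio \cite{Sampaio} extended the
theorem to real sets and to finite regularity. The purpose of this article is to
give a simpler proof of the following four results of his (Theorems 3.12, 3.14,
3.15 and 3.1 of \cite{Sampaio}). The terminology is recalled in
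Section~\ref{sec:prelim}.

\begin{customthm}{\ref{thm:metric}}
A complex analytic set $X\subset\C^n$ of pure dimension is a complex submanifold
if and only if $\eta$ is a locally bi-Lipschitz homeomorphism.
\end{customthm}

\begin{customthm}{\ref{thm:real_ck}}
Let $k\geq0$ be an integer. A real analytic set $X\subset\R^n$ of pure dimension
is a $C^{k+1,1}$ submanifold if and only if $\eta$ is a homeomorphism with
$C^{k,1}$ inverse.
\end{customthm}

\begin{customthm}{\ref{thm:real}}
For a real analytic set $X\subset\R^n$ of pure dimension, these conditions are
equivalent:
\begin{enumerate}
\item $X$ is a real analytic submanifold;
\item $\eta$ is a real analytic diffeomorphism;
\item $\eta$ is a $C^\infty$ diffeomorphism;
\item $X$ is a $C^\infty$ submanifold.
\end{enumerate}
\end{customthm}

In \cite{Sampaio}, all three rest on the main theorem of that paper, which
concerns definable sets.

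\begin{customthm}{\ref{thm:definable}}
Let $X\subset\R^n$ be locally closed, of pure dimension $d$, and locally
definable in an o-minimal structure, and let $k\geq0$ be an integer. These
conditions are equivalent:
\begin{enumerate}
\item $X$ is a $C^{k+1,1}$ (resp.\ $C^\infty$) submanifold;
\item $C_3(X)$ and $C_4(X)$ coincide linearly, and $\eta$ is a homeomorphism with
$C^{k,1}$ (resp.\ $C^\infty$) inverse.
\end{enumerate}
\end{customthm}

The statement in \cite{Sampaio} does not repeat the condition on the cones in the
$C^\infty$ case. It is assumed in the proof there, it is explicit in
\cite[Theorem 1.4]{RS}, and it is needed (Example~\ref{ex:halfline}).

The proof in \cite{Sampaio} starts from an open mapping lemma and a criterion for
$C^1$ smoothness due to Kurdyka, Le Gal and Nguyen \cite{KLN}, which build on work
of Ghomi and Howard \cite{GH}. It counts the sheets of a projection, finds two
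sheets that meet, and excludes this by an estimate for definable functions. For
analytic sets, a second count of sheets, based on the multiplicity modulo $2$,
verifies the condition on the cones.

We construct the local parametrisation of $X$ directly. The planes given by
$\eta^{-1}$ lift each constant vector field $u$ on $\R^d$ to a Lipschitz vector
field on an open subset of $\R^n$, with flow $\phi_u^t$. If these flows preserve
$X$, then $X$ is parametrised near the origin by $x\mapsto\phi_x^1(0)$, because
every point of $X$ flows back to the origin (Lemma~\ref{lem:graph}). Under the
condition on the cones, the flows preserve $X$ by one differential inequality for
the distance to $X$. This proves Theorem~\ref{thm:definable} using only calculus
and the basic theory of ordinary differential equations, and it shows that
definability is irrelevant (Theorem~\ref{thm:general}). For analytic sets, the
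flows preserve $X$ because an analytic arc in $X$ can always be continued.

The tools are classical. The estimate of the distance is the argument of Bony
\cite{Bony} for the invariance theorem of Nagumo \cite{Nagumo} (see also Brezis
\cite{Brezis}), and we reproduce it in full. Integration along rays comes from
the usual proof of the theorem of Frobenius, and the choice of an arc of least
order from Puiseux parametrisations. The last step, which raises the regularity
one derivative at a time, is the same as in \cite{Sampaio}. The closest precedent
for the strategy is Teissier's proof, which exponentiates derivations of the
completed local ring by a lemma of Zariski (see \cite[\S2]{NobileNotes}). Our
contribution is to show that Lipschitz flows can play this role for real sets.

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the open Euclidean ball of radius $r$ about $0\in\R^n$. Points
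of $\R^n=\R^d\times\R^{n-d}$ are written $z=(x,y)$, and $\pi(x,y)=x$.

\subsection{Tangent cones}

For $p\in X\subset\R^n$, the {\bf tangent cone} $C_3(X,p)$ consists of the limits
of sequences $(z_j-p)/t_j$ with $z_j\in X$ and $t_j\to0^+$. It has the following
properties.
\begin{itemize}
\item[(T1)] If $c$ is a differentiable curve in $X$, defined on an open interval,
then $c'(s)\in C_3(X,c(s))$.
\item[(T2)] If a linear subspace $E$ meets $C_3(X,p)$ only at $0$, then $p$ is
isolated in $X\cap(p+E)$.
\item[(T3)] If $q$ is a point of $X$ nearest to $w\in\R^n$ and $C_3(X,q)$ is a
linear subspace, then $w-q$ is orthogonal to $C_3(X,q)$.
\end{itemize}
The first is immediate, and the second follows by taking a limit of unit secant
vectors. For the third, $\|w-z_j\|\geq\|w-q\|$ gives
$2\langle w-q,z_j-q\rangle\leq\|z_j-q\|^2$. Dividing by $t_j$, we get
$\langle w-q,v\rangle\leq0$ for every $v\in C_3(X,q)$, and this also applies to
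$-v$.

For a locally definable (resp.\ analytic) set $X$ of pure dimension $d$, let
$\Reg X$ be the set of points near which $X$ is a $d$-dimensional $C^1$
(resp.\ analytic) submanifold. Pure dimension amounts to the density of $\Reg X$
in $X$. Since $p\mapsto T_pX$ is continuous on $\Reg X$, passing to a dense subset
of $\Reg X$ does not change $\N(X)$. So the $C^1$, real analytic and complex
analytic notions of regular point give the same $\N(X)$ whenever they apply.

The cone $C_4(X,p)$ is the union of the planes $T$ with $(p,T)\in\N(X)$.
Following \cite{Sampaio}, $C_3(X)$ and $C_4(X)$ {\bf coincide linearly} if
$C_3(X,p)=C_4(X,p)$ whenever $C_4(X,p)$ is a $d$-plane. When $\eta$ is bijective
we write
\[
\eta^{-1}(p)=(p,\tau(p)),\qquad\text{so that}\qquad C_4(X,p)=\tau(p).
\]

\subsection{Real analytic sets}

A real analytic set is, near each of its points, the zero set of a real analytic
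function. In particular it is locally closed. We quote three classical facts,
none of which is used for Theorem~\ref{thm:definable}.
\begin{itemize}
\item[(A1)] If $X$ is real analytic, then $\Reg X$ is semianalytic near each point
of $X$ (\cite{Loj}; see also \cite[\S7]{BM}).
\item[(A2)] (Curve selection \cite{Loj}.) If $S\subset\R^N$ is semianalytic near
$a\in\overline S$, there is an analytic arc
$c\colon(-\varepsilon,\varepsilon)\to\R^N$ with $c(0)=a$ and $c(s)\in S$ for
$s>0$.
\item[(A3)] A real analytic set that is a $C^\infty$ submanifold is a real
analytic submanifold (\cite[Chapter VI]{Malgrange},
\cite[Proposition 1.1]{Ephraim}).
\end{itemize}
As in \cite{Sampaio}, (A3) supplies the implication $(4)\Rightarrow(1)$ of
Theorem~\ref{thm:real}, which does not involve the Nash mapping. We use it
nowhere else.

\subsection{Smooth mappings on sets}\label{subsec:smooth}

A mapping on an open set is $C^{k,1}$ if it is $C^k$ and its derivatives of order
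$k$ are locally Lipschitz. A mapping on an arbitrary subset of a manifold is
$C^{k,1}$, $C^\infty$ or analytic if, near each point, it is the restriction of
such a mapping on an open set. A diffeomorphism of a given class is a bijection
that has this class together with its inverse. Being a projection, $\eta$ is
analytic and Lipschitz, so only the regularity of $\tau$ is ever in question.

Let $G(A)\in Gr(d,n)$ be the graph of $A\in\Hom(\R^d,\R^{n-d})$. The inverse of
$G$ is the standard analytic chart of $Gr(d,n)$ around $\R^d\times\{0\}$. Metric
statements refer to the Hausdorff distance $\delta$ between the unit spheres of
two planes, and to the maximum of the two distances on $X\times Gr(d,n)$. The
chart is locally bi-Lipschitz, because
\[
\frac{\|A-B\|}{(1+\|A\|)(1+\|B\|)}\leq\delta(G(A),G(B))\leq2\|A-B\|.
\]
For the first inequality, let $\|u\|=1$. The vector $(u,Au)$ is within
$(1+\|A\|)\delta$ of $G(B)$, and we apply the linear map $(x,y)\mapsto y-Bx$,
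which vanishes on $G(B)$. For the second, a unit vector $(u,Au)$ is within
$\|A-B\|$ of $(u,Bu)$, and normalising the latter at most doubles the distance.

An $L$-Lipschitz real function $g$ on a subset of $\R^n$ has the $L$-Lipschitz
extension $z\mapsto\inf_q\,(g(q)+L\|z-q\|)$ to $\R^n$ \cite{McShane}. Applying
this to each coordinate in the chart, we see that $\tau$ is $C^{0,1}$ exactly when
it is locally Lipschitz for $\delta$.

\begin{remark}\label{rem:easy}
Suppose that $X$ is a $C^{k+1,1}$ (resp.\ $C^\infty$, analytic) submanifold. Then
$\eta$ is a homeomorphism and $C_3(X,p)=C_4(X,p)=T_pX$. Locally $X$ is the graph
of a mapping $f$ of that class, and $\tau(x,y)=G(Df(x))$. Hence $\eta^{-1}$ is
$C^{k,1}$ (resp.\ $C^\infty$, analytic). This is the easy direction of each of the
four theorems.
\end{remark}

\section{Main results}

All the proofs use the following setting. Let $X\subset\R^n$ be any locally
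closed set, let $\tau\colon X\to Gr(d,n)$ be any $C^{k,1}$ (resp.\ $C^\infty$,
analytic) mapping, and let $p\in X$. After a rigid motion, $p=0$ and
$\tau(0)=\R^d\times\{0\}$. Reading a local extension of $\tau$ in the chart above,
we obtain $r>0$ and a mapping $A\colon B_{6r}\to\Hom(\R^d,\R^{n-d})$, of the same
class as $\tau$, such that
\[
\tau(z)=G(A(z))\quad\text{for }z\in X\cap B_{6r}.
\]
We take $r$ so small that $X\cap B_{6r}$ is closed in $B_{6r}$, that
$\|A\|\leq1$, and that $A$ is $L$-Lipschitz for some $L$. For $u\in\R^d$, let
$\phi_u^t$ be the flow of the Lipschitz vector field
\[
V_u(z)=(u,A(z)u),\qquad z\in B_{6r}.
\]
We have $\|V_u\|\leq2\|u\|$. So for $z\in B_r$, $\|u\|<r$ and $|t|\leq1$, the
point $\phi_u^t(z)$ is defined, depends continuously on $(t,u,z)$, and satisfies
\begin{equation}\label{eq:flow}
\pi(\phi_u^t(z))=\pi(z)+tu,\qquad\|\phi_u^t(z)-z\|\leq2\|u\|.
\end{equation}
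We call $X$ {\bf invariant} if $\phi_u^t(z)\in X$ whenever $z\in X\cap B_r$,
$\|u\|<r$ and $|t|\leq1$. Since $\phi_u^{-t}=\phi_{-u}^t$, it is enough to check
this for $t\geq0$ and $u\neq0$.

\begin{lemma}\label{lem:graph}
If $X$ is invariant and $C_3(X,0)\subset\tau(0)$, then near $0$ the set $X$ is a
$d$-dimensional $C^{k+1,1}$ (resp.\ $C^\infty$, analytic) submanifold.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, the formula
\[
\phi_x^1(0)=(x,f(x)),\qquad\|x\|<r,
\]
defines a continuous mapping $f$ with $f(0)=0$. Its graph lies in $X$ by
invariance. Conversely, let $z=(x,y)\in X$ be close to $0$. By invariance and
\eqref{eq:flow}, the point $\phi_{-x}^1(z)$ lies in $X\cap\pi^{-1}(0)$ and has
norm at most $3\|z\|$. By (T2) it is the origin, so $z=\phi_x^1(0)$. Thus $X$
coincides near $0$ with the graph of $f$.

For small $x$, $u$ and $t$, the point $\phi_u^t(x,f(x))$ lies in $X$ above $x+tu$,
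so it equals $(x+tu,f(x+tu))$. Differentiating at $t=0$ shows that $f$ has the
directional derivative $A(x,f(x))u$, which is continuous in $x$. Hence $f$ is
$C^1$ near $0$, and
\begin{equation}\label{eq:pde}
Df(x)=A(x,f(x)).
\end{equation}
Let $A$ be $C^{k,1}$. If $f$ is $C^j$ with $j\leq k$, then \eqref{eq:pde} shows
that $f$ is $C^{j+1}$. So $f$ is $C^{k+1}$. The right side of \eqref{eq:pde} is
then $C^{k,1}$, and $f$ is $C^{k+1,1}$. If $A$ is $C^\infty$, the same induction
shows that $f$ is $C^\infty$. If $A$ is analytic, so is $f$, since solutions of an
analytic differential equation depend analytically on parameters.
\end{proof}

\subsection{Definable version of the Theorem of Nobile}

We first prove a statement with no definability assumption.

\begin{theorem}\label{thm:general}
Let $X\subset\R^n$ be locally closed. Suppose that $C_3(X,p)$ is a $d$-plane for
every $p\in X$, and that $p\mapsto C_3(X,p)$ is $C^{k,1}$ (resp.\ $C^\infty$,
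analytic). Then $X$ is a $C^{k+1,1}$ (resp.\ $C^\infty$, analytic) submanifold.
\end{theorem}

\begin{proof}
Use the setting above with $\tau=C_3(X,\cdot)$, at an arbitrary point of $X$. By
Lemma~\ref{lem:graph}, it suffices to show that $X$ is invariant. Fix
$z\in X\cap B_r$ and $\|u\|<r$, and put
\[
\gamma(t)=\phi_u^t(z),\qquad h(t)=\dist(\gamma(t),X)^2,\qquad0\leq t\leq1.
\]
Since $0\in X$ and $\gamma(t)\in B_{3r}$, any point of $\overline X$ nearest to
$\gamma(t)$ lies in $B_{6r}$, and therefore in $X$.

The function $h$ is Lipschitz, hence differentiable almost everywhere. Let
$t\in(0,1)$ be a point of differentiability, and let $q\in X$ be nearest to
$\gamma(t)$. The function $s\mapsto\|\gamma(s)-q\|^2-h(s)$ is nonnegative and
vanishes at $t$, so its derivative vanishes there. Moreover $V_u(q)\in C_3(X,q)$
is orthogonal to $\gamma(t)-q$, by (T3). Therefore
\begin{align*}
h'(t)&=2\langle\gamma(t)-q,\,V_u(\gamma(t))\rangle\\
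&=2\langle\gamma(t)-q,\,V_u(\gamma(t))-V_u(q)\rangle\leq2Lr\,h(t).
\end{align*}
So $e^{-2Lrt}h(t)$ is nonincreasing. As $h(0)=0$, we get $h\equiv0$, and $\gamma$
stays in $X$.
\end{proof}

\begin{theorem}\label{thm:definable}
Let $X\subset\R^n$ be locally closed, of pure dimension $d$, and locally
definable in an o-minimal structure, and let $k\geq0$ be an integer. These
conditions are equivalent:
\begin{enumerate}
\item $X$ is a $C^{k+1,1}$ (resp.\ $C^\infty$) submanifold;
\item $C_3(X)$ and $C_4(X)$ coincide linearly, and $\eta$ is a homeomorphism with
$C^{k,1}$ (resp.\ $C^\infty$) inverse.
\end{enumerate}
\end{theorem}

\begin{proof}
Remark~\ref{rem:easy} gives $(1)\Rightarrow(2)$. Under (2), each
$C_4(X,p)=\tau(p)$ is a $d$-plane, so $C_3(X,p)=\tau(p)$ for all $p\in X$, and
Theorem~\ref{thm:general} applies.
\end{proof}

\begin{example}\label{ex:halfline}
For $X=[0,\infty)\subset\R$ the mapping $\tau$ is constant, so $\eta$ is an
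analytic diffeomorphism, although $X$ is not a submanifold. The flow leaves $X$
at the end point, where $C_3(X,0)\neq C_4(X,0)$. Thus the condition on the cones
is needed in every class of regularity (compare \cite[Example 3.11]{Sampaio}).
\end{example}

\subsection{Real version of the Theorem of Nobile}

For analytic sets, we show that a trajectory cannot meet an end point as in
Example~\ref{ex:halfline}.

\begin{theorem}\label{thm:real_ck}
Let $k\geq0$ be an integer. A real analytic set $X\subset\R^n$ of pure dimension
is a $C^{k+1,1}$ submanifold if and only if $\eta$ is a homeomorphism with
$C^{k,1}$ inverse.
\end{theorem}

\begin{proof}
One direction is Remark~\ref{rem:easy}. For the other, suppose that
$\eta^{-1}=(\mathrm{id},\tau)$ is $C^{k,1}$, and use the setting above at an
arbitrary point of $X$. We check the two hypotheses of Lemma~\ref{lem:graph}. The
first claim is the well-known inclusion $C_3\subset C_4$, which we prove for
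completeness.

\begin{claim}\label{claim:cones}
$C_3(X,q)\subset\tau(q)$ for every $q\in X$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:cones}]
Let $v\in C_3(X,q)$. As $\Reg X$ is dense in $X$, the point $(0,v)$ is in the
closure of $\{(t,w);\ t>0,\ q+tw\in\Reg X\}$. By (A1) and (A2), there is an
analytic arc $(t(s),w(s))$ that starts at $(0,v)$ and lies in this set for $s>0$.
Put $c(s)=q+t(s)w(s)$. For small $s>0$ we have $t'(s)\neq0$ and
\[
w(s)+\frac{t(s)}{t'(s)}\,w'(s)=\frac{c'(s)}{t'(s)}\in T_{c(s)}X=\tau(c(s)).
\]
Since $t$ is analytic and $t(0)=0$, the quotient $t(s)/t'(s)$ tends to $0$ with
$s$. By continuity of $\tau$, we get $v\in\tau(q)$.
\end{proof}

\begin{claim}\label{claim:continue}
Let $\ell\subset\R^d$ be an affine line with direction $u\neq0$, and let
$q\in B_{6r}$ be a non-isolated point of $\Gamma=X\cap\pi^{-1}(\ell)$. Then
$\phi_u^t(q)\in X$ for all $t$ in a neighbourhood of $0$.
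\end{claim}

\begin{proof}[Proof of Claim \ref{claim:continue}]
The set $\Gamma$ is analytic. By the identity theorem, an analytic arc that lies
in $\Gamma$ for small $s\geq0$ does so for small $s<0$ as well. Hence (A2),
applied to $\Gamma\setminus\{q\}$, gives a nonconstant analytic germ
$c\colon(\R,0)\to(\Gamma,q)$. Among all such germs, choose one for which $c-q$ has
the least order of vanishing at $0$.

Write $\pi(c(s))=\pi(q)+a(s)u$. By (T1) and Claim~\ref{claim:cones}, the vector
$c'(s)$ lies in $G(A(c(s)))$, that is, $c'(s)=a'(s)V_u(c(s))$. The curve
$s\mapsto\phi_u^{a(s)}(q)$ solves the same Lipschitz equation with the same initial
value. By uniqueness, for small $s$ of either sign,
\begin{equation}\label{eq:arc}
c(s)=\phi_u^{a(s)}(q).
\end{equation}
In particular $a\not\equiv0$. After an analytic change of parameter, which keeps
the order of $c-q$, we have $a(s)=\pm s^m$ with $m\geq1$.

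If $m$ were even, \eqref{eq:arc} would give $c(-s)=c(s)$, so $c(s)=\tilde c(s^2)$
with $\tilde c$ analytic. The arc $\tilde c$ would lie in $\Gamma$ for small
$s\geq0$, hence for all small $s$, and $\tilde c-q$ would have half the order of
$c-q$. This contradicts the choice of $c$. So $m$ is odd, the values of $a$ fill a
neighbourhood of $0$, and \eqref{eq:arc} proves the claim.
\end{proof}

It remains to prove invariance. Let $z\in\Reg X\cap B_r$ and $0<\|u\|<r$, and put
$\Gamma=X\cap\pi^{-1}(\pi(z)+\R u)$. Since $X\cap B_{6r}$ is closed in $B_{6r}$,
there is a largest $T\in[0,1]$ such that $\phi_u^t(z)\in X$ for all $t\in[0,T]$.
The point $q=\phi_u^T(z)$ is not isolated in $\Gamma$. If $T>0$, this follows from
\eqref{eq:flow} by letting $t$ increase to $T$. If $T=0$, it holds because
$T_zX=G(A(z))$, so that $\pi|_X$ is a local diffeomorphism at $z$.
Claim~\ref{claim:continue} now forces $T=1$.

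Since $\Reg X$ is dense in $X$, the flow is continuous, and $X\cap B_{6r}$ is
closed in $B_{6r}$, the same conclusion holds for every $z\in X\cap B_r$. So $X$
is invariant, and Lemma~\ref{lem:graph} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:real}
For a real analytic set $X\subset\R^n$ of pure dimension, these conditions are
equivalent:
\begin{enumerate}
\item $X$ is a real analytic submanifold;
\item $\eta$ is a real analytic diffeomorphism;
\item $\eta$ is a $C^\infty$ diffeomorphism;
\item $X$ is a $C^\infty$ submanifold.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (2) or (3), $X$ is a $C^{1,1}$ submanifold by Theorem~\ref{thm:real_ck}, so
$C_3(X,p)=\tau(p)$ for all $p$. Theorem~\ref{thm:general} then gives
$(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$. Their converses are in
Remark~\ref{rem:easy}. Finally, $(1)\Rightarrow(4)$ is trivial and
$(4)\Rightarrow(1)$ is (A3).
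\end{proof}

\subsection{Metric version of the Theorem of Nobile}

\begin{theorem}\label{thm:metric}
A complex analytic set $X\subset\C^n$ of pure dimension is a complex submanifold
if and only if $\eta$ is a locally bi-Lipschitz homeomorphism.
\end{theorem}

\begin{proof}
Regard $X$ as a real analytic subset of $\R^{2n}$; it has pure dimension and the
same Nash transformation. By Subsection~\ref{subsec:smooth}, the condition on
$\eta$ says that it is a homeomorphism with $C^{0,1}$ inverse. By
Theorem~\ref{thm:real_ck}, this holds exactly when $X$ is a $C^{1,1}$ submanifold.
In particular it holds for complex submanifolds.

Conversely, let $X$ be a $C^{1,1}$ submanifold. Its tangent planes are complex
subspaces at the complex regular points, which are dense, and hence at all
points. Near $p\in X$, write $X$ as the graph of a $C^1$ mapping $f$ from an open
subset of $T_pX$ to $(T_pX)^\perp$. The graph of each $Df(x)$ is a complex
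subspace, so $Df(x)$ is complex linear and $f$ is holomorphic.
\end{proof}

\begin{remark}
The log-Lipschitz variant \cite[Theorem 3.5]{Sampaio} has the same proof. Replace
the Lipschitz modulus throughout by $s|\log s|$, which is increasing and concave
for small $s$, and shrink $r$ accordingly. The extension formula of
Subsection~\ref{subsec:smooth} works with this modulus. Trajectories remain unique
and depend continuously on the data, by Osgood's criterion
\cite[Chapters III and V]{Hartman}. The inequality in the proof of
Theorem~\ref{thm:general} becomes $h'\leq Ch|\log h|$, which again forces
$h\equiv0$ because $\int_0ds/(s|\log s|)$ diverges. Finally, \eqref{eq:pde} passes
the modulus of $D^kA$ on to $D^{k+1}f$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic
sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et
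unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{Brezis} H. Brezis, \emph{On a characterization of flow-invariant sets},
Comm. Pure Appl. Math. 23 (1970), 261--263.

\bibitem{CDLL} F. Castillo, D. Duarte, M. Leyton-\'Alvarez and A. Liendo,
\emph{Nash blowup fails to resolve singularities in dimensions four and higher},
arXiv:2409.19767.

\bibitem{Ephraim} R. Ephraim, \emph{$C^\infty$ and analytic equivalence of
singularities}, Rice Univ. Studies 59 (1973), no. 1.

\bibitem{GH} M. Ghomi and R. Howard, \emph{Tangent cones and regularity of real
hypersurfaces}, J. Reine Angew. Math. 697 (2014), 221--247.

\bibitem{Hartman} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{KLN} K. Kurdyka, O. Le Gal and N. Nguyen, \emph{Tangent cones and $C^1$
regularity of definable sets}, J. Math. Anal. Appl. 457 (2018), 978--990.

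\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, lecture notes,
IH\'ES, 1965.

\bibitem{Malgrange} B. Malgrange, \emph{Ideals of differentiable functions},
Oxford University Press, 1966.

\bibitem{McShane} E. J. McShane, \emph{Extension of range of functions}, Bull.
Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Nagumo} M. Nagumo, \emph{\"Uber die Lage der Integralkurven
gew\"ohnlicher Differentialgleichungen}, Proc. Phys.-Math. Soc. Japan (3) 24
(1942), 551--559.

\bibitem{Nobile} A. Nobile, \emph{Some properties of the Nash blowing-up}, Pacific
J. Math. 60 (1975), 297--305.

\bibitem{NobileNotes} A. Nobile, \emph{Notes on Nash modification},
arXiv:2404.09102.

\bibitem{OZ} A. Oneto and E. Zatini, \emph{Remarks on Nash blowing-up}, Rend. Sem.
Mat. Univ. Politec. Torino 49 (1991), 71--82.

\bibitem{RS} A. G. Rocha and J. E. Sampaio, \emph{On smoothness, tangent cones,
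and the metric geometry of definable sets}, arXiv:2507.14950.

\bibitem{Sampaio} J. E. Sampaio, \emph{Real and bi-Lipschitz versions of the
Theorem of Nobile}, arXiv:2502.20631.

\bibitem{Teissier} B. Teissier, \emph{The hunting of invariants in the geometry of
discriminants}, in Real and complex singularities (Oslo, 1976), Sijthoff and
Noordhoff, 1977, 565--678.

\end{thebibliography}

\end{document}
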